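\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathscr{E}}
\def\FF{\mathscr{F}}
\def\CC{\mathscr{C}}
\def\fE{\mathfrak{E}}
\def\fF{\mathfrak{F}}

\begin{document}

\title[D-subspaces by two test functions]{Regular Dirichlet subspaces on an interval by two test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Sun and Ying characterized the regular Dirichlet subspaces of a regular and local Dirichlet form on an interval by means of effective intervals and scale measures. We give a short direct proof of their theorem. A tent function compares the scale measures, and a function with one jump compares the intervals. Neither part forms nor the classification in the irreducible case is needed. We then deduce, also by shorter arguments, their construction of all such subspaces and their theorem on special standard cores.
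\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Regular Dirichlet forms are the analytic counterpart of symmetric Hunt processes, and our terminology for them is that of \cite{FOT}. Let $(\EE,\FF)$ and $(\fE,\fF)$ be two such forms on the same $L^2$-space. The second is a \emph{regular Dirichlet subspace}, or \emph{D-subspace}, of the first if
\[
\fF\subset\FF,\qquad \fE(u,v)=\EE(u,v),\quad u,v\in\fF.
\]

Fang, Fukushima and Ying \cite{FFY} found the D-subspaces of one-dimensional Brownian motion. They correspond to the absolutely continuous scale functions whose derivative is $0$ or $1$ almost everywhere. This was extended to irreducible diffusions in \cite{FHY,FYZ}. Without irreducibility, Li and Ying \cite{LY} showed that a regular and strongly local form on an interval is described by countably many disjoint `effective' intervals, each with a scale function. On this basis Li, Sun and Ying \cite{LSY} obtained three results.

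The first and central one \cite[Theorems 3.1, 6.1 and 6.3]{LSY} says that one form is a D-subspace of another exactly when its effective intervals are coarser, its scale measure is the restriction of the other scale measure to a Borel set, and the killing measures agree. The second \cite[Theorem 4.17]{LSY} produces every D-subspace by shrinking the scale and merging intervals. The third \cite[Theorems 5.6 and 5.11]{LSY} identifies the closure of $C_c^\infty\circ f$ for a continuous and strictly increasing $f$, and finds an $f$ for which this class is a core.

Our main purpose is to give a simpler proof of the first result. The proof in \cite{LSY} begins with the intervals. It passes to part forms, locates the intervals through a result on irreducibility from \cite{LY2}, and applies the classification of irreducible D-subspaces on each of them. A further argument then rules out scale measure between the intervals. We begin with the measures instead. The energy of a tent function, computed in both forms, gives the whole condition on scale measures before anything is known about the position of the intervals. A function with one jump then gives the condition on intervals. This proof uses only the formula for the two forms and elementary measure theory.

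Both test functions have precedents. Tents, in the guise of hitting probabilities, and the resulting equation $g=g^2$ for the density are used for irreducible forms in \cite[Theorem 5.1]{FYZ}. The jump comes from the familiar multiplication by the indicator of an invariant set. Our observation is that the tent argument needs no irreducibility and no relation between the two families of intervals.

We also reprove the other two results, whose statements and underlying notions are due to \cite{LSY}, building on \cite[\S3]{LY}. We define scale-connection between points rather than between intervals, so that merged intervals are disjoint automatically. The closure of $C_c^\infty\circ f$ is then found by comparing two D-subspaces. This avoids the density theorem \cite[Theorem 3.2]{LY} (see also \cite[Theorem 2.1]{FL}) on which the original proof relies. No result of \cite{LSY} is assumed.

In \S\ref{S2} we recall the representation by effective intervals, working on an arbitrary interval from the outset. The main theorem is proved in \S\ref{S3}. Shrinking and merging are treated in \S\ref{S4}, cores in \S\ref{S5}, and killing in \S\ref{S6}.

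\subsection*{Notations}
Throughout, $I\subset\mathbb R$ is a nondegenerate interval and $m$ is a Radon measure on $I$ with full support. We write $[x,y]$ for the closed interval between $x$ and $y$, in either order, and $\mathring J$ for the interior of $J$ in $\mathbb R$. Finite sets count as countable. A \emph{scale function} $s$ on an interval is a continuous and strictly increasing real function, taken up to an additive constant, and $ds$ is its Stieltjes measure. The measure with density $g$ relative to $\lambda$ is $g\lambda$.

\section{A review of effective intervals}\label{S2}

A \emph{class of effective intervals} is a countable family of disjoint nondegenerate intervals $I_n\subset I$, with a scale function $s_n$ on each, which is adapted in the following sense.
\begin{itemize}
\item[(A)] If an endpoint of $I_n$ lies in $I$ and $s_n$ has a finite limit there, then it belongs to $I_n$.
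\end{itemize}
Put
\[
G:=\bigcup_n I_n,\qquad T:=I\setminus G,\qquad \lambda:=\sum_n ds_n .
\]
The \emph{scale measure} $\lambda$ is $\sigma$-finite, atomless and carried by $G$. It determines the $s_n$, so we denote the class by $(\{I_n\},\lambda)$. Condition (A) gives
\begin{equation}\label{closed}
K\cap I_n\text{ is closed for every compact interval }K\subset I\text{ with }\lambda(K)<\infty .
\end{equation}

Let $\FF$ consist of the $u\in L^2(I,m)$ having a version with the following two properties.
\begin{itemize}
\item[(F1)] For some $du/d\lambda\in L^2(\lambda)$,
\[
u(y)-u(x)=\int_x^y\frac{du}{d\lambda}\,d\lambda\quad\text{whenever $x<y$ lie in the same $I_n$.}
\]
\item[(F2)] If an endpoint of $I_n$ is not in $I$ and $s_n$ has a finite limit there, then $u|_{I_n}$ tends to $0$ there.
\end{itemize}
Define
\begin{equation}\label{form}
\EE(u,v):=\frac12\int\frac{du}{d\lambda}\frac{dv}{d\lambda}\,d\lambda,\qquad u,v\in\FF.
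\end{equation}
In \cite{LY,LSY}, (F2) is imposed only if $m$ is finite near the endpoint. This is the same requirement: the limit exists by the Cauchy--Schwarz inequality, and it must vanish if $m$ is infinite near the endpoint.

A version satisfying (F1) is continuous on each $I_n$. Since $m$ has full support, a continuous function in $\FF$ therefore satisfies (F1) itself. For functions with compact support in $I$, (F2) is automatic.

\begin{theorem}[{\cite[Theorem 2.1]{LY}}]\label{rep}
Formula \eqref{form} gives a one-to-one correspondence between classes of effective intervals and regular, strongly local Dirichlet forms on $L^2(I,m)$.
\end{theorem}

A D-subspace inherits strong locality, so it has effective intervals too. In \S\ref{S3}, Theorem~\ref{rep} serves only to give meaning to the statement.

\section{Characterization of D-subspaces}\label{S3}

\begin{theorem}\label{main}
Let $(\EE,\FF)$ and $(\fE,\fF)$ be regular and strongly local Dirichlet forms on $L^2(I,m)$, with classes of effective intervals $(\{I_n\},\lambda)$ and $(\{J_k\},\mu)$. Then $(\fE,\fF)$ is a D-subspace of $(\EE,\FF)$ if and only if
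\begin{itemize}
\item[(1)] $\{J_k\}$ is coarser than $\{I_n\}$, that is, every $I_n$ lies in some $J_k$;
\item[(2)] $\mu=1_A\lambda$ for some Borel set $A$, that is, $\mu\ll\lambda$ and $d\mu/d\lambda\in\{0,1\}$ $\lambda$-a.e.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $u\in\fF$. By (1) and (2), $u$ satisfies (F1) for $\FF$ with $du/d\lambda=1_A\,du/d\mu$, and
\[
\int\Big(\frac{du}{d\lambda}\Big)^2d\lambda=\int\Big(\frac{du}{d\mu}\Big)^2d\mu .
\]
An endpoint of $I_n$ as in (F2) is also an endpoint of the $J_k$ containing $I_n$. Since $\mu\le\lambda$, the scale function of $J_k$ has a finite limit there, so $u$ tends to $0$. Thus $u\in\FF$ and $\EE(u,u)=\fE(u,u)$, and polarization applies.

\emph{Necessity of \textup{(2)}: a tent.} Let $K=[x,y]$, $x<y$, lie in some $J_k$. Choose $c\in K$ with $\mu([x,c])=\mu([c,y])$ and put
\[
u(z):=\int_{(-\infty,z]}\big(1_{[x,c]}-1_{(c,y]}\big)\,d\mu,\qquad z\in I.
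\]
Then $u\in\fF\cap C_c(I)$ and $|du/d\mu|=1_K$. As $u$ also belongs to $\FF$, comparing its total variation on each $I_n$ with (F1) gives
\begin{equation}\label{var}
1_{K\cap G}\,\mu=\Big|\frac{du}{d\lambda}\Big|\,\lambda .
\end{equation}
Countably many such $K$ carry $\mu$. Hence $1_G\mu=g\lambda$ for a finite function $g\ge0$, and \eqref{var} reads $|du/d\lambda|=1_Kg$. Therefore
\[
\mu(K)=2\fE(u,u)=2\EE(u,u)=\int_Kg^2\,d\lambda
\]
for every such $K$. Both $\mu$ and $g^2\lambda$ vanish off $\bigcup_kJ_k$, so $\mu=g^2\lambda$. In particular $\mu$ is carried by $G$, whence $g\lambda=\mu=g^2\lambda$. So $g\in\{0,1\}$ $\lambda$-a.e.

\emph{Necessity of \textup{(1)}: a jump.} Suppose that $c\in\mathring I_n$ is interior to no $J_k$. Put $D:=(-\infty,c]$ if $c$ is the largest point of some $J_k$, and $D:=(-\infty,c)$ otherwise. Each $J_k$ then lies in $D$ or misses $D$. By regularity there is $v\in\fF\cap C_c(I)$ with $v(c)\neq0$, and (F1), (F2) show that $1_Dv\in\fF\subset\FF$. But $1_Dv$ has one-sided limits $v(c)$ and $0$ at $c$, so no version of it is continuous on $I_n$. This is a contradiction.

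Hence the disjoint open sets $\mathring J_k$ cover $\mathring I_n$, and by connectedness $\mathring I_n$ lies in a single $J_k$. Every compact interval $K\subset I_n$ has $\mu(K)\le\lambda(K)<\infty$, so $K\cap J_k$ is closed by \eqref{closed}. Thus $J_k$ contains all of $I_n$.
\end{proof}

\section{Attaining D-subspaces by shrinking and merging}\label{S4}

Fix $(\EE,\FF)$ with class $(\{I_n\},\lambda)$. A \emph{shrinking} of $\lambda$ is a measure $\mu=1_A\lambda$ that charges every nondegenerate subinterval of every $I_n$. By Theorem~\ref{main}, the scale measure of any D-subspace is a shrinking.

\subsection{Scale-connection}

The third relation below involves a scale function $f$ on $I$ and is used in \S\ref{S5}.

\begin{definition}
Let $\mu$ be a shrinking of $\lambda$, and let $x,y\in I$ satisfy $\mu([x,y])<\infty$. Relative to $(\{I_n\},\mu)$, these points are \emph{tightly connected}, \emph{loosely connected} or \emph{$f$-connected} if $[x,y]\cap T$ is, respectively, countable, nowhere dense or $df$-null.
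\end{definition}

\begin{lemma}\label{merge}
Each of the three relations is an equivalence relation on $I$. Its nondegenerate equivalence classes form a class of effective intervals with scale measure $\mu$, coarser than $\{I_n\}$.
\end{lemma}

\begin{proof}
Call a set \emph{thin} if it is countable, nowhere dense or $df$-null, according to the case. Points, subsets of thin sets and finite unions of thin sets are thin. So we have an equivalence relation whose equivalence classes are intervals. Each $I_n$ lies in one of them, so the nondegenerate ones carry $\mu$.

Let $x<y$ be equivalent. A nondegenerate interval with countably many points removed is not thin. Hence $[x,y]$ meets some $\mathring I_n$, and $0<\mu([x,y])<\infty$. Thus $\mu$ induces a scale function on each nondegenerate equivalence class $C$.

To check (A), let $a\in I$ be an endpoint of $C$ with $\mu([a,e])<\infty$ for some $e\in\mathring C$. The set $[z,e]\cap T$ is thin for every $z$ strictly between $a$ and $e$. In all three cases this makes $[a,e]\cap T$ thin, so $a\in C$.
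\end{proof}

\begin{remark}
In \cite{LSY} two intervals $I_i,I_j$ are called connected if chosen interior points of them are. A group of connected intervals is merged into the interval it spans, with endpoints decided by (A). The proof above shows that the $I_n$ inside $C$ are dense in $C$, so these merged intervals are exactly our nondegenerate equivalence classes.
\end{remark}

The next lemma rests on Sierpi\'nski's theorem \cite[Theorem 6.1.27]{E}: if a compact interval is a countable disjoint union of closed sets, then only one of these sets is nonempty.

\begin{lemma}\label{minimal}
Let $(\{J_k\},\mu)$ be a class of effective intervals coarser than $\{I_n\}$, with $\mu$ a shrinking of $\lambda$. If $x<y$ are tightly connected relative to $(\{I_n\},\mu)$, then they lie in the same $J_k$.
\end{lemma}

\begin{proof}
The interval $[x,y]$ is the disjoint union of the sets $[x,y]\cap J_k$, which are closed by \eqref{closed}, and of countably many points of $T$. By Sierpi\'nski's theorem it equals one of the sets $[x,y]\cap J_k$.
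\end{proof}

\subsection{The two operations}

A \emph{scale-shrink} chooses a shrinking $\mu$ and replaces $(\{I_n\},\lambda)$ by $(\{P_p\},\mu)$, where the $P_p$ are the nondegenerate equivalence classes of tight connection.

An \emph{optional interval-merge} acts on $(\{P_p\},\mu)$ as follows. Let $Q$ be a nondegenerate equivalence class of loose connection relative to $(\{P_p\},\mu)$, and let $\overline Q$ be its closure in $[-\infty,\infty]$. A point of $\overline Q$ is a \emph{left} (\emph{right}) \emph{pre-merging point} if it is the left (right) endpoint of some $P_p\subset Q$, or lies in no $P_p\subset Q$. For each $Q$, choose countably many disjoint intervals $[x,y]$, $x<y$, with $x$ a left and $y$ a right pre-merging point. The outcome consists of the merged intervals $[x,y]\cap Q$ and the $P_p$ contained in none of them, with scale functions induced by $\mu$. By (a) below, $[x,y]\cap Q$ is the interval from $x$ to $y$ with endpoints decided by (A), as in \cite{LSY}.

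\begin{theorem}\label{road}
The D-subspaces of $(\EE,\FF)$ are exactly the forms obtained by a scale-shrink followed by an optional interval-merge.
\end{theorem}

\begin{proof}
Fix a shrinking $\mu$. By Theorem~\ref{main} and Lemmas~\ref{merge} and~\ref{minimal}, the D-subspaces with scale measure $\mu$ correspond to the classes $(\{J_k\},\mu)$ coarser than $\{P_p\}$. We show that these classes are the outcomes of optional interval-merges.

(a) By Lemma~\ref{merge}, $Q$ satisfies (A) and $\mu$ is finite on its compact subintervals. So a nondegenerate subinterval of $Q$ satisfies (A) if and only if it is relatively closed in $Q$, that is, equals $[x,y]\cap Q$ for some $x<y$ in $\overline Q$. Two such subintervals are disjoint if and only if the corresponding intervals $[x,y]$ are, because the latter cannot meet without meeting in $\mathring Q$.

(b) The $P_p\subset Q$ are disjoint and, by (a), relatively closed in $Q$. So $x\in\overline Q$ fails to be a left pre-merging point exactly when it lies in some $P_p\subset Q$ extending to the left of $x$, and likewise on the right. Hence $[x,y]\cap Q$ contains every $P_p$ that it meets if and only if $x$ is a left and $y$ a right pre-merging point.

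By (a) and (b), every outcome is a class of effective intervals coarser than $\{P_p\}$, with scale measure $\mu$. Conversely, let $(\{J_k\},\mu)$ be such a class. Every nondegenerate compact subinterval of $J_k$ has finite positive $\mu$-measure, and so meets some $\mathring P_p$. Thus $J_k\setminus\bigcup_pP_p$ is nowhere dense, and $J_k$ lies in one $Q$. By (a) and (b), the pairs of endpoints of the $J_k$ are an admissible choice, with outcome $\{J_k\}$.
\end{proof}

\section{D-subspaces generated by one function}\label{S5}

We keep $(\EE,\FF)$ and $(\{I_n\},\lambda)$ fixed. For a scale function $f$ on $I$, let
\[
\CC_f:=\{\varphi\circ f:\varphi\in C_c^\infty(f(I))\}.
\]
As $f$ is a homeomorphism onto $f(I)$, the algebra $\CC_f$ is uniformly dense in $C_c(I)$, contains cut-off functions, and is stable under composition with smooth functions vanishing at $0$. So if $\CC_f\subset\FF$, its $\EE_1$-closure is a regular Dirichlet form \cite[Theorem 3.1.1]{FOT}. This closure is a D-subspace with special standard core $\CC_f$.

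\subsection{The closure of $\CC_f$}

\begin{lemma}\label{contain}
$\CC_f\subset\FF$ if and only if $1_G\,df=h\lambda$ for some $h\ge0$ with $\int_Kh^2\,d\lambda<\infty$ for all compact $K\subset I$.
\end{lemma}

\begin{proof}
Given such an $h$, the function $\varphi\circ f$ satisfies (F1) with derivative $(\varphi'\circ f)h$. Conversely, given a compact interval $K\subset I$, apply (F1) to $u=\varphi\circ f$ with $\varphi(t)=t$ on $f(K)$. It gives $df=(du/d\lambda)\lambda$ on $K\cap G$.
\end{proof}

In this situation put $\bar\lambda:=1_{\{h>0\}}\lambda$. This is the absolutely continuous part of $\lambda$ with respect to $1_G\,df$. It is equivalent to $1_G\,df$, and is therefore a shrinking.

\begin{theorem}\label{closure}
Suppose that $\CC_f\subset\FF$. The closure of $\CC_f$ has scale measure $\bar\lambda$. Its effective intervals are the nondegenerate equivalence classes $C_j$ of $f$-connection relative to $(\{I_n\},\bar\lambda)$.
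\end{theorem}

\begin{proof}
By Lemma~\ref{merge} and Theorem~\ref{main}, $(\{C_j\},\bar\lambda)$ defines a D-subspace $\bar\FF$. Each $C_j\cap T$ is $df$-null, so the restriction of $df$ to $\bigcup_jC_j$ is $h\lambda=h\bar\lambda$. By Lemma~\ref{contain}, $\CC_f\subset\bar\FF$. The closure of $\CC_f$ is thus a D-subspace of $\bar\FF$. If $(\{J_k\},\mu)$ is its class, Theorem~\ref{main} shows that $\{J_k\}$ is coarser than $\{C_j\}$ and $\mu=1_A\bar\lambda$.

Lemma~\ref{contain}, applied to the closure, gives $df\ll\mu$ on $\bigcup_kJ_k\supset G$. Hence $\bar\lambda\ll\mu$, which forces $\mu=\bar\lambda$. Since $\mu(T)=0$, it also follows that $df(J_k\cap T)=0$. So any two points of $J_k$ are $f$-connected, and $\{J_k\}=\{C_j\}$.
\end{proof}

\subsection{Existence of a core}

As in \cite{LSY}, we take for $df$ a weighted scale measure plus a measure on $T$.

\begin{theorem}\label{core}
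There is a scale function $f$ on $I$ such that $\CC_f$ is a special standard core of $(\EE,\FF)$.
\end{theorem}

\begin{proof}
Since $\lambda$ is $\sigma$-finite, there is a strictly positive $h\in L^1(\lambda)\cap L^2(\lambda)$. List the open intervals $U_1,U_2,\dots$ with rational endpoints for which $U_j\cap T$ is uncountable. An uncountable Borel subset of $\mathbb R$ contains a homeomorphic copy of the Cantor set \cite[Theorem 13.6]{K}, so $U_j\cap T$ carries an atomless probability measure $\nu_j$. The measure $\nu:=\sum_j2^{-j}\nu_j$ is carried by $T$, and
\begin{equation}\label{nu}
\nu([x,y])=0\iff[x,y]\cap T\text{ is countable}.
\end{equation}
The finite atomless measure $h\lambda+\nu$ charges every nondegenerate subinterval of $I$, because such an interval either meets some $\mathring I_n$ or contains uncountably many points of $T$. So it equals $df$ for a scale function $f$.

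By Lemma~\ref{contain}, $\CC_f\subset\FF$, and $\bar\lambda=\lambda$. By \eqref{nu}, $f$-connection is tight connection. Its nondegenerate equivalence classes are the $I_n$, by Lemma~\ref{minimal} with $(\{J_k\},\mu)=(\{I_n\},\lambda)$. Theorem~\ref{closure} now shows that the closure of $\CC_f$ is $\FF$.
\end{proof}

\section{Further remarks on killing}\label{S6}

By \cite[Theorem 4.1]{LY}, the regular and local Dirichlet forms on $L^2(I,m)$ are exactly the forms
\[
\FF=\FF^0\cap L^2(I,\kappa),\qquad \EE(u,v)=\EE^0(u,v)+\int uv\,d\kappa .
\]
Here $(\EE^0,\FF^0)$ is given by \eqref{form}, the killing measure $\kappa$ is a Radon measure on $I$ with $1_T\kappa\ll m$, and versions satisfying (F1) are used. That a D-subspace keeps the killing measure is known in general \cite[Theorem 2.1]{LY3}; we include the short argument.

\begin{theorem}\label{kill}
Let $(\EE,\FF)$ and $(\fE,\fF)$ be regular and local, with killing measures $\kappa$ and $\kappa'$. Then $(\fE,\fF)$ is a D-subspace of $(\EE,\FF)$ if and only if $\kappa'=\kappa$ and conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{main} hold.
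\end{theorem}

\begin{proof}
In the proof of sufficiency in Theorem~\ref{main}, one version of $u$ serves for both forms. So that proof applies when $\kappa'=\kappa$.

Conversely, let $(\fE,\fF)$ be a D-subspace and let $u\in\fF\cap C_c(I)$. Regularity and truncation give $v\in\fF\cap C_c(I)$ equal to $1$ near the support of $u$. Then
\[
\int u\,d\kappa=\EE(u,v)=\fE(u,v)=\int u\,d\kappa'.
\]
Given $0\le\phi\in C_c(I)$, choose $u_j\in\fF\cap C_c(I)$ with $|u_j-\phi|\le1/j$. The functions $(u_j-1/j)^+\in\fF\cap C_c(I)$ are dominated by $\phi$ and converge to it. Hence $\kappa'=\kappa$, and the killing terms cancel in $\EE(u,u)=\fE(u,u)$. The tent and the jump function are bounded with compact support, so they lie in $L^2(I,\kappa)$. The proof of necessity in Theorem~\ref{main} therefore applies as it stands.
\end{proof}

Finally, passing to coarser intervals makes $T$ smaller and so preserves the condition $1_T\kappa\ll m$. Also $\CC_f\subset L^2(I,\kappa)$ for every $f$. With Theorem~\ref{kill} in place of Theorem~\ref{main}, the proofs of Theorems~\ref{road}, \ref{closure} and~\ref{core} thus hold for regular and local forms, every form in them being given the killing measure $\kappa$.

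\end{document}
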